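\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title{The 4-genus of a $\nu^+$-equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cnu}{\mathcal{C}_{\nu^+}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HFL}{\widehat{HFL}}

\begin{document}

\begin{abstract}
Sato showed that the $\nu^+$-equivalence class of a knot of 4-genus $g$ lies between $-g$ and $g$ times the class of the trefoil. We prove the converse: every class in this interval contains a knot of 4-genus at most $g$. This determines the strongest 4-genus bound that the stable equivalence class of $CFK^\infty$ can give. It follows that every real-valued homomorphism on these classes which bounds the 4-genus is an integral of $\Upsilon(t)/t$, and that $\tau$ is the only slice-torus invariant among them.
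\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We work in the smooth oriented category, with coefficients in $\F=\mathbb{Z}/2\mathbb{Z}$. Knots lie in $S^3$ unless another manifold is named.

\subsection{Background and the main theorem}

The knot Floer complex $CFK^\infty(K)$ \cite{OS04} has produced a succession of lower bounds for the 4-genus $g_4(K)$:
\begin{itemize}
\item the invariants $\tau$ \cite{OS03}, $V_k$ \cite{Ra} and $\nu^+$ \cite{HW},
\item the family of homomorphisms $\Upsilon(t)$ \cite{OSS}, and
\item the invariant $\omega^+$ of Juh\'asz and Zemke \cite{JZ}.
\end{itemize}
All of them are unchanged by {\it $\nu^+$-equivalence} \cite{Ho,KP}. Let $\overline{K}$ be the concordance inverse of $K$. Then $K$ and $K'$ are $\nu^+$-equivalent when $\nu^+(K\#\overline{K'})$ and $\nu^+(K'\#\overline{K})$ both vanish. Hom \cite{Ho} proved that this happens exactly when their complexes agree up to acyclic summands.

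The classes $[K]$ form a quotient $\Cnu$ of the concordance group. Sato \cite{Sa18} ordered this group by declaring $[K]\leq[K']$ when $\nu^+(K\#\overline{K'})=0$. Let $\bt$ denote the class of the right-handed trefoil. Sato's classification of the classes of genus one knots rests on the following estimate.

\begin{thm}[{\cite[Theorem 1.5]{Sa}}]\label{sato}
Every knot $K$ satisfies $-g_4(K)\bt\leq[K]\leq g_4(K)\bt$.
\end{thm}

For $x\in\Cnu$, set
$$
g_4(x):=\min\{g_4(K)\mid [K]=x\},\qquad
\omega^+(x):=\min\{a\in\mathbb{Z}_{\geq0}\mid x\leq a\bt\}.
$$
The second number is the invariant of \cite{JZ}. The first is the best possible 4-genus bound among all invariants of $\nu^+$-equivalence, known or not. Our aim is to compute it.

\begin{thm}\label{main}
For any $x\in\Cnu$, we have
$$
g_4(x)=\max\{\omega^+(x),\omega^+(-x)\}.
$$
That is, $K$ is $\nu^+$-equivalent to a knot of 4-genus at most $g$ if and only if $-g\bt\leq[K]\leq g\bt$.
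\end{thm}

Any stronger bound must therefore use information beyond the stable equivalence class of $CFK^\infty$. We deduce Theorem~\ref{main} from a statement which treats the two inequalities separately.

\begin{thm}\label{crossing}
Let $x\in\Cnu$ and $a,b\in\mathbb{Z}_{\geq0}$. Then $-b\bt\leq x\leq a\bt$ if and only if $x$ contains a knot which becomes slice after changing $a$ positive crossings and $b$ negative crossings.
\end{thm}

Up to concordance, the double points of an immersed disk in $B^4$ correspond to such crossing changes \cite{OwS}. Hence the least 4-dimensional clasp number of a knot in $x$ is $\omega^+(x)+\omega^+(-x)$, so the clasp number bound of \cite{JZ} is also optimal.

\subsection{Concordance homomorphisms}

For $x=[K]$, let $u_x$ be the continuous function on $[0,1]$ given by $u_x(t)=-\Upsilon_K(t)/t$ and $u_x(0)=\tau(K)$. It is additive in $x$ and satisfies $u_{\bt}=1$ and $|u_x(t)|\leq g_4(K)$ \cite{OSS}. We can compute the analogue for $\Cnu$ of Livingston's stable 4-genus \cite{Li10}.

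\begin{thm}\label{stable}
For any $x\in\Cnu$, we have
$\displaystyle\lim_{n\to\infty}g_4(nx)/n=\max_{0\leq t\leq1}|u_x(t)|$.
\end{thm}

There are homomorphisms on $\Cnu$ which are independent of $\Upsilon$ \cite{DHST}. The next theorem shows that no such homomorphism can bound the 4-genus.

\begin{thm}\label{hom}
Let $\varphi\colon\Cnu\to\mathbb{R}$ be a homomorphism. Then $|\varphi([K])|\leq g_4(K)$ for all knots $K$ if and only if
$$
\varphi(x)=\int_{[0,1]}u_x\,d\lambda
$$
for a signed Borel measure $\lambda$ of total variation at most $1$.
\end{thm}

A {\it slice-torus invariant} \cite{Li04,Le} is a real-valued concordance homomorphism which is at most $g_4$ and equals $g_4$ on positive torus knots.

\begin{cor}\label{slicetorus}
The only slice-torus invariant which factors through $\Cnu$ is $\tau$.
\end{cor}

\subsection{The idea of proof: Interpolating $\nu^+$-classes}

We construct knots which behave like a minimum of two given classes, as far as finitely many other classes can tell.

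\begin{thm}\label{minimum}
Let $E$ be a knot, let $\ell\geq0$, and let $K_1,\dots,K_m$ be knots with $[K_j]\leq0$. Then there are knots $Y_0,\dots,Y_\ell$ with the following properties.
\begin{enumerate}
\item For $k\geq1$, changing a positive crossing of $Y_k$ gives $Y_{k-1}$.
\item $[Y_k]\leq0$ and $[Y_k]\leq[E]+k\bt$.
\item If $[K_j]\leq[E]+k\bt$, then $[K_j]\leq[Y_k]$.
\end{enumerate}
\end{thm}

The case $\ell=0$ gives the Riesz interpolation property, after translating by $y_1$.

\begin{cor}\label{riesz}
If $x_1,x_2,y_1,y_2\in\Cnu$ satisfy $x_i\leq y_j$ for all $i,j$, then some $z\in\Cnu$ satisfies $x_i\leq z\leq y_j$ for all $i,j$.
\end{cor}

Up to trefoil summands, $Y_k$ is a band sum of $E$ with a satellite whose companion winds many times around the bands of a Seifert surface for $E$. The patterns come from Y.~Liu's two-bridge L-space links \cite{YL}. Property (2) is proved by twisting, as in \cite{Sa}. Property (3) comes from the surgery exact triangle and a comparison of two Alexander filtrations. This comparison is similar to Hedden's estimate for cables \cite{He}, although we obtain it from the Thurston norm.

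\subsection*{Organization}
Section~2 collects the facts about link Floer complexes that we need. Section~3 constructs the knots and bounds their classes from above. Section~4 bounds them from below and proves Theorem~\ref{minimum}. Section~5 proves the remaining results.

\section{Link Floer complexes and cobordism maps}

In this section, we fix conventions and state the results that we quote.

\subsection{Knot complexes}

Let $R=\F[U,V]$ and $\fm=(U,V)$. Tensor products of $R$-complexes are taken over $R$. Since $R$ has finite global dimension, quasi-isomorphic free complexes are homotopy equivalent.

We write $C(K)$ for the knot Floer complex over $R$. It is finitely generated, free, and bigraded by $(\gr_w,\gr_z)$. The bidegrees of $U$, $V$ and $\partial$ are $(-2,0)$, $(0,-2)$ and $(-1,-1)$. Each of them lowers $\delta:=(\gr_w+\gr_z)/2$ by one. After inverting $U$ or $V$, the homology of $C(K)$ is free on one generator of bidegree $(0,0)$. Connected sum corresponds to tensor product, and $C(\overline K)$ is the dual $C(K)^\vee$.

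A {\it local map} is a chain map of bidegree $(0,0)$ which is an isomorphism on homology after inverting $UV$. These are the filtered quasi-isomorphisms of \cite{Sa}, written over $R$.

\begin{thm}\label{order}
The order on $\Cnu$ has the following properties.
\begin{enumerate}
\item {\rm\cite[Section 2]{Sa}} $[K]\geq[K']$ if and only if there is a local map $C(K)\to C(K')$.
\item {\rm\cite[Theorem 1.6]{Sa18}} Suppose that $K'$ is obtained from $K$ by a right-handed full twist along an unknot whose linking number with $K$ is $0$ or $\pm1$. Then $[K']\leq[K]$.
\item {\rm\cite{Pe}} If $K$ is alternating, then $[K]=-\frac{\sigma(K)}{2}\bt$.
\end{enumerate}
\end{thm}

Let $I_N=C(T_{2,2N+1})$. This is the minimal free resolution of $\fm^N$, and all of its basis elements have $\delta=-N$. Let $\iota\colon I_N\to R$ be the local map with image $\fm^N$. The only chain maps $I_N\to R$ of bidegree $(0,0)$ are $0$ and $\iota$.

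For a complex $G$, let $\check G$ be the \v{C}ech complex
$$
G[U^{-1}]\oplus G[V^{-1}]\longrightarrow G[(UV)^{-1}],
$$
graded so that $G\to\check G$ has bidegree $(0,0)$. The map $\iota$ induces a quasi-isomorphism of \v{C}ech complexes. Hence a chain map $I_N\to G$ determines a class in $H_*(\check G)$, namely the image of $1$.

\begin{lem}\label{cech}
Let $G$ be a finitely generated free bigraded complex.
\begin{enumerate}
\item Suppose that $G$ has a homogeneous basis whose elements have $\delta>-N$. Then two chain maps $I_N\to G$ of bidegree $(0,0)$ with the same class in $H_*(\check G)$ are homotopic.
\item If $G$ is the complex of a knot, then $H_*(\check G)\to H_*(G)[(UV)^{-1}]$ is injective in bidegree $(-j,-j)$ for every $j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The homology of $\check R$ is the sum of $R$ and the span of classes $U^{-i}V^{-j}$ with $i,j\geq1$, which have bidegree $(2i-1,2j-1)$. The same holds for the complex of a knot, by the description of its localizations. This proves (2).

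The map $I_N^\vee\to(I_N^\vee)\check{\ }\simeq\check R$ is injective on homology. It sends $\Hom(\fm^N,R)$ onto $R$, and $\Ext^1(\fm^N,R)$ onto the span of the $U^{-i}V^{-j}$ with $i+j\leq N+1$. So its cone is quasi-isomorphic to a module supported in $\delta\geq N+1$. After tensoring with $G$, the cone has homology only in $\delta\geq2$. Thus $H_*(I_N^\vee\otimes G)\to H_*(\check G)$ is injective in $\delta=0$, which proves (1).
\end{proof}

\subsection{Link complexes}

Let $L\subset S^3$ be an oriented link with components $L_i$. Its complex $\cC(L)$, with one pair of basepoints on each component, is free over the polynomial ring in variables $U_i,V_i$ \cite{OS08b,Ze1}. It has a Maslov grading $\gr_w$ and symmetric Alexander gradings $A_i$. The variable $U_i$ lowers $\gr_w$ by two and $A_i$ by one. The variable $V_i$ raises $A_i$ by one and preserves $\gr_w$. We normalize $\gr_w$ so that, when all $V_i$ are set to $1$, the top homology class has degree $0$. Put
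$$
a_i:=A_i-\tfrac12\lk(L_i,L\setminus L_i).
$$
We use three facts.

\begin{itemize}
\item[(L1)] \cite{OS08b} The complex $\cC(L)$ is homotopy equivalent to a {\it reduced model}, which is freely generated by $\HFL(L)$. Under connected sum, $\HFL$ is multiplicative and the gradings add.

\item[(L2)] \cite{OS08b,MO,Ze1} For $i\neq j$, there is a homotopy equivalence
$$
\cC(L)/(V_i-1)\simeq\Cone\big(U_i+U_jV_j\colon\cC(L\setminus L_i)[U_i]\to\cC(L\setminus L_i)[U_i]\big)
$$
which preserves $\gr_w$ and each $a_k$ with $k\neq i$. Over the variables of $L\setminus L_i$, the inclusion of $\cC(L\setminus L_i)$ in the target of this cone is a homotopy equivalence, called free stabilization.

\item[(L3)] \cite[Theorem 1.1]{OS08c} Suppose that $L$ has no split unknotted component. Let $S$ be a connected oriented surface properly embedded in its exterior, with $\chi(S)\leq0$, meeting the meridian of $L_i$ algebraically $h_i$ times. Then every non-zero homogeneous $\xi\in\HFL(L)$ satisfies
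$$
2\Big|\sum_i h_iA_i(\xi)\Big|\leq-\chi(S)+\sum_i|h_i|.
$$
\end{itemize}

Our links will have a distinguished component $E$, whose linking number with every other component is zero. We call its variables $U$ and $V$, and we put $\gr_z=\gr_w-2A_E$.

For such a two-component link $E\cup J$, let $\cA_s(E,J)$ be the part of $\cC(E\cup J)$ with $A_J=s$. It is a free bigraded complex over $R$. Setting $V_J=1$ and inverting the free stabilization gives a map
$$
v\colon\cA_s(E,J)\to C(E).
$$
Multiplication by $V_J$ maps $\cA_s$ to $\cA_{s+1}$ and commutes with $v$.

\subsection{Cobordism maps}

We use Zemke's link cobordism maps \cite{Ze1} and his grading formulas \cite{Ze2}. Maps for disjoint handles commute up to homotopy. A cobordism supported in one summand of a connected sum acts on the corresponding tensor factor \cite{Ze3}.

Changing a positive crossing of a knot is realized by a $(-1)$-framed 2-handle. For a $\mathrm{Spin}^c$ structure with $c_1^2=-1$, the resulting {\it crossing change map} is local \cite[Theorem 1.7]{Ze2}.

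\begin{lem}\label{band}
Suppose that a knot $K$ is obtained from an $(r+1)$-component link $L$ by $r$ oriented band sums. Let $\cC(L)_0$ be obtained by setting all $U_i=U$ and all $V_i=V$, bigraded by $\gr_w$ and $\gr_w-2\sum A_i$. Then there is a chain map $\cC(L)_0\to C(K)$ of bidegree $(0,0)$ which, at $V=1$, is an isomorphism on homology in degree $0$.
\end{lem}

\begin{proof}
The bands give a planar cobordism from $L$ to $K$. Decorate it so that the $w$-region is a neighborhood of a tree joining the $w$-basepoints. Both regions are then disks, so the bidegree is $(0,0)$ in our normalization by \cite[Theorem 1.4]{Ze2}. At $V=1$, the map is the graph cobordism map of the tree \cite[Section 9]{Ze2}. Its composite with $r$ free stabilizations is the map of a path in $S^3\times[0,1]$, which is an isomorphism on homology \cite{Ze4}.
\end{proof}

Suppose that $\lk(E,J)=0$ and $m>0$. Let $C_m(E,J)$ be the complex of $E$ in $S^3_m(J)$, summed over all $\mathrm{Spin}^c$ structures. Let $W_m\colon S^3_m(J)\to S^3$ be the surgery trace turned around. Each $\fs\in\mathrm{Spin}^c(W_m)$ gives a map $f_\fs\colon C_m(E,J)\to C(E)$. Define $s\in\mathbb Z$ by requiring that $c_1(\fs)$ evaluate to $2s-m$ on the capped-off core of the handle. Reversing $J$ replaces $s$ by $m-s$.

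\begin{lem}\label{core}
There is a homogeneous chain map $\rho_\fs\colon C_m(E,J)\to\cA_s(E,J)$ with $f_\fs\simeq v\circ\rho_\fs$. Up to homotopy, it commutes with the crossing change maps for self-crossings of $E$.
\end{lem}

\begin{proof}
Let $\rho_\fs$ be the map of the link cobordism in $W_m$ formed by $E\times[0,1]$ and the core disk, whose boundary is $J$. Its image has $A_J=s$ by the Alexander grading formula. This cobordism is a birth followed by the 2-handle. At $V_J=1$, the birth map is the free stabilization, which commutes with 2-handle maps \cite{Ze1,Ze4}. This gives $f_\fs\simeq v\circ\rho_\fs$. The last assertion holds because the handles are disjoint.
\end{proof}

We also need the surgery exact triangle in the presence of $E$.

\begin{thm}[\cite{OS04,OS08a}]\label{triangle}
Over $\F[[U,V]]$, let $f\colon C_3(E,J)\to C(E)$ and $g\colon C(E)\to C_2(E,J)$ be the 2-handle maps, summed over all $\mathrm{Spin}^c$ structures. Then $g$ extends to a homotopy equivalence $\Cone(f)\to C_2(E,J)$.
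\end{thm}

The usual proof by triangle and quadrilateral counts applies with both variables present. Indeed, place the basepoints of $E$ on the two sides of a meridional $\beta$-curve. They then lie in one region of every subdiagram without $\alpha$-curves, so the model computations are unchanged, with $UV$ in place of $U$.

\section{Geometric estimates}

In this section, we construct the knots of Theorem~\ref{minimum} and prove the upper bounds.

\subsection{A family of patterns}\label{patterns}

Let $L_N=P_N\cup\mu$ be the two-bridge link $b(4N^2+4N,-2N-1)$. Thus $L_0$ is the unlink and $L_1$ is the Whitehead link. The components are unknotted, have linking number zero, and can be interchanged by an isotopy. Y.~Liu \cite{YL} proved that $L_N$ is an L-space link; we take the chirality for which this holds. Its Alexander polynomial is
$$
\pm\sum_{|i+1/2|+|j+1/2|\leq N}(-1)^{i+j}\,t_1^{i+1/2}t_2^{j+1/2};
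$$
see \cite{YL,BG,BL}.

\begin{lem}\label{pattern}
We have $\cA_0(P_N,\mu)\simeq I_N$. For $N\geq1$, changing a positive self-crossing of $P_N$ turns $L_N$ into $L_{N-1}$.
\end{lem}

\begin{proof}
Since $L_N$ is an L-space link, the homology of $\cC(L_N)$ in Alexander grading $(s,0)$ is a copy of $\F[UV]$. Its generator has $\gr_w=-2H(s,0)$, where $H$ is computed from the Alexander polynomial \cite{GN}. For $s\geq0$, the formula gives
$$
H(s,0)=\Big|\sum_{k=0}^{N-1-s}(-1)^k(k+1)\Big|=\max\Big\{0,\Big\lceil\frac{N-s}{2}\Big\rceil\Big\},
$$
and $H(-s,0)=H(s,0)+s$ by symmetry. Hence $v$ embeds $H_*(\cA_0(P_N,\mu))$ in $R$ with image $\fm^N$. The resolution $I_N$ has length one, so we obtain a quasi-isomorphism $I_N\to\cA_0(P_N,\mu)$.

Up to a common mirroring, $L_N$ has Conway form $(2N,1,2N)$, with fraction $(4N^2+4N)/(2N+1)$. Changing the middle crossing gives the fraction $(4N^2-4N)/(2N-1)$, which is that of $L_{N-1}$. The linking number does not change, so this is a self-crossing, and we may take it to belong to $P_N$. Changing a negative self-crossing cannot decrease $H$ \cite{BG}. Since $H(N-1,0)$ drops from $1$ to $0$, the crossing is positive.
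\end{proof}

Let $E\cup J$ be a link with linking number zero, and fix $N_0\geq0$. Identify the exterior of $\mu$ with a tubular neighborhood $\nu(J)$, preserving orientation, so that the meridian of $\mu$ becomes the {\it $1$-framed} longitude of $J$. This places $P_0,\dots,P_{N_0}$ in $\nu(J)$. We may assume that the crossing changes between them occur near disjoint arcs.

Choose a disk in $\nu(J)$ bounded by $P_0$. Join $E$ to $P_0$ by an oriented band which meets $\nu(J)$ in one sub-band, avoids the crossing changes, and meets the disk only along its end. Let $X_N$ be the resulting band sum of $E$ and $P_N$.

Then $X_0=E$, and changing a positive crossing of $X_N$ gives $X_{N-1}$. In particular $g_4(X_N\#\overline E)\leq N$, so Theorem~\ref{sato} gives
\begin{equation}\label{upper1}
[X_N]\leq[E]+N\bt.
\end{equation}

\subsection{The companion}\label{companion}

We now choose $J$. Take a Seifert surface $\Sigma_0$ for $E$ of genus $g_0$, presented as a disk with $2g_0$ bands in the standard order. Let $c^0$ consist of $M$ parallel meridians of each band.

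\begin{lem}\label{positive}
If $M$ is large, then a left-handed full twist along each component of $c^0$ turns $E$ into a knot whose class is at least $g_0\bt$.
\end{lem}

\begin{proof}
This is a variant of \cite[Lemma 3.3]{Sa}. A crossing between two bands can be changed, in either direction, by a right-handed full twist with linking number zero, at the cost of changing the framings of the bands. A fixed sequence of such twists turns $\Sigma_0$ into a boundary sum of $g_0$ plumbings of two unknotted annuli.

Apply the same sequence after twisting along $c^0$. All the final framings are then lowered by $M$, so they are negative for large $M$. Each plumbing now bounds a two-bridge knot of signature $-2$. The lemma follows from Theorem~\ref{order}(2) and (3).
\end{proof}

Fix such an $M$, and let $h\geq1$ be an integer to be chosen later. The plumbing of two unknotted annuli with framings $0$ and $-1$ bounds the unknot. Let $\Sigma$ be the boundary sum of $\Sigma_0$ with $h$ copies of this plumbing. It is a Seifert surface for $E$ of genus
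$$
n:=g_0+h.
$$
Let $c=c_1\cup\dots\cup c_r$ consist of $c^0$ and one meridian of each new $0$-framed band. This is an unlink, bounding disjoint disks $\Delta_i$ which each meet $\Sigma$ in one arc. Orient it arbitrarily.

Let $E_+$ be obtained from $E$ by a left-handed full twist along every $c_i$. Each new summand becomes a right-handed trefoil, so Lemma~\ref{positive} gives
\begin{equation}\label{Eplus}
[E_+]\geq n\bt.
\end{equation}

\begin{lem}\label{slide}
For any orientation of $c$, the knot $E_+$ is obtained from $E\cup c$ by $r$ oriented band sums.
\end{lem}

\begin{proof}
Draw $\Delta_i$ horizontally, and draw the two strands $e,e'$ of $E$ through it vertically. Cut $e$ just above $\Delta_i$. Lead the lower end out to $c_i$, once around $c_i$, and back to the upper end. This is a band sum with $c_i$.

Push the initial arch of the new strand down through $\Delta_i$. The strand becomes a helix which makes one turn around $e'$, so we have inserted a full twist. We choose the direction around $c_i$ so that the twist is left-handed. The same construction can be made with $e'$. As $e$ and $e'$ are oppositely oriented, one of the two band sums respects the orientation of $c_i$.
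\end{proof}

Put $p:=r+2$. Choose disjoint ball neighborhoods of the $\Delta_i$, and join them in a chain by $r-1$ thin tubes which avoid $\Sigma$. Their union is a ball $Q$. Let $J$ be the oriented band sum of the $(p,1)$-cables of the $c_i$, with one band through each tube. We attach these bands from outside the cabling tori. The knot $J$ is a connected sum of unknots, so it is unknotted. Moreover,
$$
\lk(J,E)=0,\qquad \lk(J,c_i)=1.
$$
We form $X_N$ using this $J$, and we require its band to meet $Q$ in one sub-band.

\begin{prop}\label{upper2}
For every $N$, we have $[X_N]\leq n\bt$.
\end{prop}

\begin{proof}
The surface $\Sigma$ meets $Q$ in $r$ short pieces of its bands. Push each piece out of $Q$ along $\Delta_i$. In doing so, it crosses the rest of $X_N$ finitely many times.

Passing a band through a strand, in either direction, is realized by a left-handed full twist on the three strands involved, at the cost of a full twist in the band. The linking number of this twist is $\pm1$. After these twists, the knot meets $Q$ in a single arc. Hence it is a connected sum $E'\#P'$. Here $E'$ bounds $\Sigma$ with some twists added to its bands, and $P'$ is the knot $P_N\subset\nu(J)\subset S^3$. Theorem~\ref{order}(2) gives $[X_N]\leq[E']+[P']$.

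We have $[E']\leq n\bt$ by Theorem~\ref{sato}. Since $J$ is unknotted, $P'$ is obtained from the unknot $P_N$ by a right-handed full twist along $\mu$. Hence $[P']\leq0$.
\end{proof}

\section{Algebraic estimates}

In this section, we bound $[X_N]$ from below and prove Theorem~\ref{minimum}.

\subsection{A criterion from the exact triangle}

In this subsection, $E\cup J$ is any link with linking number zero. Let $\phi\colon C(X_N)\to C(E)$ be the local map given by the $N$ crossing changes, and let $g$ be as in Theorem~\ref{triangle}.

\begin{lem}\label{factor}
Up to homotopy, $g\circ\phi$ factors through
$$
1\otimes\iota\colon C_2(E,J)\otimes I_N\to C_2(E,J).
$$
\end{lem}

\begin{proof}
Attach the 2-handle defining $g$ along the $2$-framed push-off of $J$, placed just outside $\nu(J)$ and away from the band. This handle is disjoint from the crossing change handles, so we may attach it first.

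In $S^3_2(J)$, the $2$-framed longitude of $\nu(J)$ bounds a disk disjoint from $X_N$. The union of $\nu(J)$ with a neighborhood of this disk is a ball which meets $X_N$ in one arc. The $2$-framed longitude corresponds to the slope $1$ on $\mu$. Therefore, in $S^3_2(J)$, the knot $X_N$ is the connected sum of $E$ with $P_N\subset S^3_1(\mu)$, and the crossing changes take place in the second summand. It follows that $g\circ\phi$ factors through $1\otimes\psi$, where
$$
\psi\colon C_1(P_N,\mu)\to C_1(P_0,\mu)\simeq R
$$
is the composite crossing change map.

Apply Lemma~\ref{core} to $L_N$ and $L_0$, with $m=1$ and $s=0$. For $L_0$, the maps $f_\fs$ and $v$ are homotopy equivalences, and hence so is $\rho_\fs$. Thus $\psi$ factors through a map $\cA_0(P_N,\mu)\to R$ of bidegree $(0,0)$. By Lemma~\ref{pattern}, this is a map $I_N\to R$, so it is $0$ or $\iota$.
\end{proof}

\begin{prop}\label{criterion}
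Let $K'$ be a knot, and let $\beta\colon C(E)\otimes I_N\to C(K')$ be a local map. Suppose that, for each orientation of $J$, there is a chain map $\alpha\colon\cA_1(E,J)\to C(K')$ of bidegree $(0,0)$ with
\begin{equation}\label{compatible}
\alpha\otimes\iota\simeq\beta\circ(v\otimes1)\colon\cA_1(E,J)\otimes I_N\to C(K').
\end{equation}
Then $[X_N]\geq[K']$.
\end{prop}

\begin{proof}
Write $B=C(E)$ and $F=C_3(E,J)$. For any integer $s$, one of $s$ and $3-s$ is at most $1$. By Lemma~\ref{core}, each $f_\fs\colon F\to B$ therefore factors through $v\colon\cA_1(E,J)\to B$ for some orientation of $J$. So there is a map $\alpha_\fs\colon F\to C(K')$, of the same degree as $f_\fs$, with $\alpha_\fs\otimes\iota\simeq\beta\circ(f_\fs\otimes1)$.

These degrees tend to $-\infty$. Hence we can sum the maps and the homotopies over $\F[[U,V]]$. This gives $\alpha'\colon F\to C(K')$ with $\alpha'\otimes\iota\simeq\beta\circ(f\otimes1)$. Form the homotopy pushout
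$$
\Pi:=\Cone\Big(F\otimes I_N\xrightarrow{(1\otimes\iota,\ f\otimes1)}F\oplus(B\otimes I_N)\Big).
$$
The maps $\alpha'$ and $\beta$, with the homotopy, define a chain map $\Pi\to C(K')$.

The maps $f$ and $1\otimes\iota$ define a chain map $\Pi\to B$. By Theorem~\ref{triangle}, its cone is
$$
\Cone(f)\otimes\Cone(\iota)\simeq C_2(E,J)\otimes\Cone(\iota).
$$
The map from $B$ to this cone is $g$ followed by the inclusion in $\Cone(1\otimes\iota)$. Its composite with $\phi$ is null-homotopic by Lemma~\ref{factor}. Hence $\phi$ lifts to $\Pi$, and we obtain a chain map $\Phi\colon C(X_N)\to C(K')$ over $\F[[U,V]]$.

After inverting $UV$, the map $\iota$ is an equivalence, and hence so is $B\otimes I_N\to\Pi$. Thus $\Phi$ induces $\beta_*(1\otimes\iota)_*^{-1}\phi_*$ on localized homology. This is an isomorphism of bidegree $(0,0)$. Since the differentials are homogeneous, the bidegree $(0,0)$ part of $\Phi$ is a chain map over $R$ inducing the same isomorphism. It is a local map, and Theorem~\ref{order}(1) completes the proof.
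\end{proof}

\subsection{Estimates for the gradings}

From now on, $c$ and $J$ are as in Subsection~\ref{companion}. Reversing $J$ and all the $c_i$ together gives another instance of the same construction. So everything below applies to both orientations of $J$. Let $U_i,V_i,A_i,a_i$ belong to $c_i$, and set $a:=a_1+\dots+a_r$.

\begin{lem}\label{thurston}
Every non-zero homogeneous $\xi\in\HFL(E\cup c\cup J)$ satisfies
$$
\max\{0,a_J(\xi)-1\}\geq\max\{0,a(\xi)\}.
$$
\end{lem}

\begin{proof}
The cable of $c_i$ is joined by an annulus to a parallel curve on a thinner torus around $c_i$. These annuli and the $r-1$ bands form a connected surface $S$ in the link exterior with $\chi(S)=1-r$. It meets the meridians of $J$, $c_i$ and $E$ algebraically $1$, $-p$ and $0$ times. No component of the link is split, since $\lk(J,c_i)=1$ and $E\cup c$ has a Whitehead link summand. By (L3),
$$
\Big|A_J(\xi)-p\sum_iA_i(\xi)\Big|\leq\frac{r(p+1)}{2}.
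$$
We have $a_J=A_J-r/2$ and $a_i=A_i-1/2$, so $a_J(\xi)\geq p\,a(\xi)-r$. If $a(\xi)\geq1$, then $p=r+2$ gives $a_J(\xi)-1\geq a(\xi)$.
\end{proof}

\begin{lem}\label{delta}
There is a constant $d_0$, independent of $h$, such that $\delta-a\leq d_0-h$ on $\HFL(E\cup c)$.
\end{lem}

\begin{proof}
The link $E\cup c$ is a connected sum, along $E$, of $E\cup c^0$ and $h$ Whitehead links. A Whitehead link has signature $\pm1$. By Lemma~\ref{slide}, each of ours is one band away from the right-handed trefoil, so its signature is $-1$. The formula for alternating links \cite[Theorem 1.3]{OS08b} shows that its $\HFL$ is supported in $\gr_w-A_E-A_i=-1$. Now apply (L1), with $d_0$ the maximum of $\delta-a$ on $\HFL(E\cup c^0)$ over all orientations of $c^0$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
Let $K$ be a knot with $[K]\leq0$. If $h$ is sufficiently large, then for every $k\geq0$ with $[K]\leq[E]+k\bt$, we have
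$$
[X_{n+k}]\geq[K]+n\bt.
$$
\end{prop}

\begin{proof}
Put $N=n+k$, $B=C(E)$ and $C=C(K)\otimes I_n$. By Theorem~\ref{order}, there is a local map $\beta\colon B\otimes I_N\to C$. We construct a map $\alpha$ satisfying \eqref{compatible}, in four steps.

\smallskip
{\it Step 1: An auxiliary complex.}
Let $\cD$ be a free complex over $R[U_1,V_1,\dots,U_r,V_r]$, graded by $a$. Let $\overline{\cD}$ be the $R$-complex obtained by setting all $V_i=1$ and all $U_i=UV$. Let $\cD^\flat\subset\overline{\cD}$ be the image of the part of $\cD$ with $a=0$. If $\{\xi\}$ is a homogeneous basis of $\cD$, then $\cD^\flat$ is free on the elements
$$
(UV)^{\max\{0,a(\xi)\}}\xi.
$$
Both constructions respect $a$-graded maps and homotopies.

Let $\cE$ be the reduced model of $\cC(E\cup c)$. By (L2), we have
$$
\overline{\cE}\simeq\bigoplus_{S\subset\{1,\dots,r\}}B\,\theta_S,
$$
where $\theta_S$ has bidegree $(-|S|,-|S|)$.

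The inclusion $\cE^\flat\subset\overline{\cE}$ becomes an equivalence after inverting $V$. By homogeneity, it suffices to check this at $V=1$. Since $c$ is an unlink, (L2) gives a model for $\cE/(V-1)$ whose basis lies in $a=0$. For this model, the two complexes coincide. Reversing $E$ exchanges $U$ and $V$, so the same statement holds after inverting $U$.

\smallskip
{\it Step 2: The map $v$ passes through $\cE^\flat$.}
Let $\cC$ be the reduced model of $\cC(E\cup c\cup J)$. Let $\cC_\infty$ be obtained from it by setting $V_J$ and all $V_i$ to $1$. Let $\cA\subset\cC_\infty$ be the submodule spanned by the elements $U_J^{\max\{0,a_J(\xi)-1\}}\xi$, where $\xi$ runs over a homogeneous basis of $\cC$. Applying (L2) to the $c_i$ identifies $v\colon\cA_1(E,J)\to B$ with the inclusion $\cA\subset\cC_\infty$, up to homotopy equivalences over $R$.

Put $\cD=\cC/(V_J-1,U_J-UV)$. By Lemma~\ref{thurston}, the quotient map $\cC_\infty\to\overline{\cD}$ sends $\cA$ into $\cD^\flat$. By (L2) applied to $J$, the complex $\cD$ is equivalent to the sum of $\cE$ and a shifted copy of $\cE$. Projecting to the unshifted copy gives
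$$
q\colon\cC_\infty\to\overline{\cE}\quad\text{with}\quad q(\cA)\subset\cE^\flat.
$$

The map $q$ is a homotopy equivalence $\cC_\infty\to\cE/(V_1-1,\dots,V_r-1)$ followed by the substitution $U_i=UV$. By (L2), it is homotopic to a homotopy equivalence onto the summand $B\theta_\emptyset$. We adjust the splitting of $\overline{\cE}$ by a self-equivalence of $B$. Then the composite
$$
\cA_1(E,J)\xrightarrow{\ q\ }\cE^\flat\subset\overline{\cE}
$$
is homotopic to $v$ followed by the inclusion of $B\theta_\emptyset$.

\smallskip
{\it Step 3: A map from $\cE^\flat$ to $C$.}
Let $\cE_0$ be obtained from $\cE$ by setting all $U_i=U$ and all $V_i=V$. After inverting $V$, the rule $\xi\mapsto V^{-a(\xi)}\xi$ defines a chain isomorphism $\overline{\cE}\to\cE_0$ of bidegree $(0,0)$, because the differential of $\cE$ preserves $a$. It sends the basis element of $\cE^\flat$ corresponding to $\xi$ to $U^{a(\xi)}\xi$ if $a(\xi)\geq0$, and to $V^{-a(\xi)}\xi$ otherwise. So it restricts to a chain map $\cE^\flat\to\cE_0$ over $R$.

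Lemmas~\ref{slide} and~\ref{band} give a map $\cE_0\to C(E_+)$. Since $[E_+]\geq n\bt\geq[K]+n\bt$ by \eqref{Eplus}, there is also a local map $C(E_+)\to C$. Let
$$
\gamma\colon\cE^\flat\to C
$$
be the composite of these three maps.

After inverting $UV$, the map $\gamma_*$ sends the generator $\theta_S$ to $\varepsilon_S(UV)^{|S|/2}$ for some $\varepsilon_S\in\F$. The gradings force $\varepsilon_S=0$ when $|S|$ is odd, and Lemma~\ref{band} gives $\varepsilon_\emptyset=1$. Define
$$
\pi\colon\overline{\cE}\to B,\qquad \pi(b\,\theta_S)=\varepsilon_S(UV)^{|S|/2}\,b.
$$
By Step 2, we have $\pi\circ q\simeq v$.

\smallskip
{\it Step 4: The homotopy.}
We claim that, for large $h$,
\begin{equation}\label{claim}
\gamma\otimes\iota\simeq\beta\circ(\pi\otimes1)\colon\cE^\flat\otimes I_N\to C.
\end{equation}
Regard both sides as maps $I_N\to G$, where $G=(\cE^\flat)^\vee\otimes C$. By the choice of $\pi$, they agree on homology after inverting $UV$.

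By Step 1, the group $H_{(0,0)}(\check G)$ is the sum over $S$ of the \v{C}ech homology of $B^\vee\otimes C$ in bidegree $(-|S|,-|S|)$. Since $B^\vee\otimes C$ is the complex of a knot, Lemma~\ref{cech}(2) shows that the two maps have the same class in $H_*(\check G)$.

By Lemma~\ref{delta}, the basis elements of $\cE^\flat$ have $\delta$-grading
$$
\delta(\xi)-2\max\{0,a(\xi)\}\leq\delta(\xi)-a(\xi)\leq d_0-h.
$$
Let $d_1$ be the least $\delta$-grading in a basis of $C(K)$. Then the basis elements of $G$ satisfy
$$
\delta\geq(h-d_0)+(d_1-n)=d_1-d_0-g_0.
$$
The right-hand side is independent of $h$, whereas $N\geq h$. So \eqref{claim} follows from Lemma~\ref{cech}(1) once $h>d_0+g_0-d_1$.

Composing \eqref{claim} with $q\otimes1$ shows that $\alpha=\gamma\circ q$ satisfies \eqref{compatible}. This holds for both orientations of $J$, and Proposition~\ref{criterion} completes the proof.
\end{proof}

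\begin{proof}[Proof of Theorem~\ref{minimum}]
Choose $h$ so large that Proposition~\ref{lower} applies to each $K_j$, and take $N_0=n+\ell$ in Subsection~\ref{patterns}. Set
$$
Y_k:=X_{n+k}\#\overline{T_{2,2n+1}}.
$$
Property (1) holds by construction. Property (2) follows from Proposition~\ref{upper2} and \eqref{upper1}. Property (3) is Proposition~\ref{lower}.
\end{proof}

\section{The 4-genus and concordance homomorphisms}

In this section, we derive the remaining results from Theorem~\ref{minimum}.

\subsection{Realizing the bounds}

\begin{proof}[Proof of Theorem~\ref{crossing}]
If changing a positive crossing of $K_+$ gives $K_-$, then $[K_-]\leq[K_+]\leq[K_-]+\bt$ by Theorems~\ref{order}(2) and~\ref{sato}. This shows that the inequalities are necessary.

For the converse, first let $0\leq y\leq a\bt$, and choose $E$ with $[E]=-y$. Apply Theorem~\ref{minimum} with $\ell=a$, taking $K_1=E$ and $K_2$ the unknot. Properties (2) and (3) give $[Y_0]=[E]$. Since $0\leq[E]+a\bt$, they also give $[Y_a]=0$. Hence
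$$
K_y:=Y_a\#\overline{Y_0}
$$
represents $y$. Changing $a$ positive crossings turns it into the slice knot $Y_0\#\overline{Y_0}$.

Now let $-b\bt\leq x\leq a\bt$. Each of $0$ and $x$ is at most each of $a\bt$ and $x+b\bt$. Corollary~\ref{riesz} gives a class $y$ between these two pairs. Then $0\leq y\leq a\bt$ and $0\leq y-x\leq b\bt$, and $K_y\#\overline{K_{y-x}}$ is the required knot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $a=\omega^+(x)$ and $b=\omega^+(-x)$. Theorem~\ref{sato} gives $g_4(x)\geq\max\{a,b\}$.

By Theorem~\ref{crossing}, some knot in $x$ bounds an immersed disk in $B^4$ with $a$ double points of one sign and $b$ of the other. Two double points of opposite signs can be removed by a tube along an arc in the surface. A single double point can be replaced by a Hopf band. Each operation keeps the surface oriented and raises its genus by one. The result is an embedded surface of genus $\max\{a,b\}$.
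\end{proof}

\subsection{The stable 4-genus}

We need the following algebraic fact.

\begin{lem}\label{multiple}
If $\Upsilon_K(t)>0$ for all $t\in(0,2)$, then $m[K]\leq0$ for some $m\geq1$.
\end{lem}

\begin{proof}
Here we use $CFK^\infty(K)$ with a filtered basis, and its tensor powers. For a chain $z$, let $l_t(z)$ be the maximum of $(1-\frac t2)i+\frac t2j$ over the filtration levels $(i,j)$ of its terms. This is convex in $t$ and subadditive under tensor product, and $\partial$ does not increase it. Call a cycle a {\it generator} if it represents the non-zero class of degree $0$. By \cite{Li17}, $-\Upsilon_K(t)/2$ is the minimum of $l_t$ over the finitely many generators.

So there are points $0=t_0<\dots<t_k=2$ and generators $z_1,\dots,z_k$ with $l_t(z_i)\leq0$ on $[t_{i-1},t_i]$, the inequality being strict for $t\neq0,2$. We show by induction on $i$ that some tensor power has a generator $z$ with $l_0(z)\leq0$ and $l_{t_i}(z)\leq0$, the latter strictly if $i<k$. For $i=1$, take $z_1$.

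Suppose that $i<k$ and that such a $z$ lies in the $m$-th power. Put $z'=z_{i+1}^{\otimes m}$, and choose $y$ with $\partial y=z+z'$. The chain
$$
w=\sum_{j=0}^{N-1}z^{\otimes j}\otimes y\otimes z'^{\otimes(N-1-j)}
$$
satisfies $\partial w=z^{\otimes N}+z'^{\otimes N}$. Both $l_{t_i}(z)$ and $l_{t_i}(z')$ are negative, so $l_{t_i}(w)<0$ for large $N$.

Write $w=w_1+w_2$, where $w_1$ consists of the terms with $l_0\leq0$. On a single term, $l_t$ is affine in $t$. Hence every term of $w_2$ has $l_{t_{i+1}}<0$. The generator
$$
z^{\otimes N}+\partial w_1=z'^{\otimes N}+\partial w_2
$$
completes the inductive step.

For $i=k$, we obtain a generator on which $l_0$ and $l_2$ are both non-positive. This says that $\nu^+$ vanishes on the corresponding multiple of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The limit exists by subadditivity. It is at least $\max|u_x|$, by the 4-genus bound for $\Upsilon$.

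Let $a,b$ be positive integers with $a/b>\max|u_x|$. Using $\Upsilon(2-t)=\Upsilon(t)$, we see that both classes $\pm bx-a\bt$ have positive $\Upsilon$ on $(0,2)$. By Lemma~\ref{multiple}, some $m\geq1$ satisfies $-ma\bt\leq mbx\leq ma\bt$. Theorem~\ref{main} gives $g_4(mbx)\leq ma$, so the limit is at most $a/b$.
\end{proof}

\subsection{Classification of homomorphisms}

The last step is an application of the Hahn--Banach theorem, which was used for slice-torus invariants in \cite{FLL}.

\begin{proof}[Proof of Theorem~\ref{hom}]
Every such integral is bounded by $g_4$, since $|u_{[K]}|\leq g_4(K)$.

Conversely, suppose that $|\varphi([K])|\leq g_4(K)$ for all $K$. Then $|\varphi(x)|\leq g_4(nx)/n$ for all $n\geq1$, and Theorem~\ref{stable} gives $|\varphi(x)|\leq\max|u_x|$. Hence $u_x\mapsto\varphi(x)$ is well defined. It extends, by rational linearity and continuity, to a linear functional of norm at most $1$ on a closed subspace of $C[0,1]$. The Hahn--Banach theorem and the Riesz representation theorem provide $\lambda$.
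\end{proof}

\begin{proof}[Proof of Corollary~\ref{slicetorus}]
The invariant $\tau$ is slice-torus \cite{OS03} and factors through $\Cnu$. Let $\varphi$ be any such invariant, and let $\lambda$ be a measure given by Theorem~\ref{hom}. Since $u_{\bt}=1$ and $\varphi(\bt)=1$, the measure $\lambda$ is a probability measure.

For $x=[T_{n,n+1}]$, we have $u_x(t)\leq g_4(T_{n,n+1})$, with equality only for $t\leq2/n$ \cite{OSS}. Since $\varphi(x)=g_4(T_{n,n+1})$, the measure is supported in $[0,2/n]$ for every $n\geq2$. So it is the point mass at $0$, and $\varphi=\tau$.
\end{proof}

\end{document}
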